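\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The maximum of polynomial exponential sums]{On the distribution of the maximum of exponential sums with an arbitrary polynomial phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every polynomial $f\in\mathbb Q[x]$ of degree at least $3$, we show that the proportion of $a \bmod p$ for which some partial sum of $\exp(2\pi i(f(n)+an)/p)$ exceeds $V\sqrt p$ in modulus is $\exp(-(A+o(1))e^{V/\kappa})$, with $\kappa$ given in closed form. This holds for $V\le \kappa\log\log p-O(1)$, a range which is optimal up to the bounded term, and $a$ may be confined to any interval of length $p^{1/2+\eps}$. Results of Lamzouri, of Autissier, Bonolis and Lamzouri, and of Lebreton give such a formula for odd $f$ in a shorter range. For the other polynomials only bounds for $\kappa$ were available. We also show that for Birch sums the constant $\kappa=2/\pi$ becomes $8/\pi^2$ when all intervals of summation are allowed.
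\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\mathbb Q[x]$ have degree $d\ge3$, and let $p$ be a prime which is large in terms of $f$, so that $f$ can be reduced modulo $p$. Write $e(z)=\exp(2\pi iz)$ and $e_p(z)=e(z/p)$. For an interval of integers $I$ we put
$$
\M_f(a):=\max_{0\le x<p}\frac1{\sqrt p}\Big|\sum_{0\le n\le x}e_p(f(n)+an)\Big|,\qquad
\Phi_f(V;I):=\frac{|\{a\in I:\M_f(a)>V\}|}{|I|}.
$$
Weil's bound gives $\M_f(a)\ll\log p$, but large values are very rare. The basic example is that of Birch sums, where $f=x^3$ and $I=[1,p-1]$. We then write $\Phi_p(V)$ for the distribution function. Kowalski and Sawin \cite{KS} found the limiting distribution and showed that its tail decays double exponentially. Lamzouri \cite[Theorem 1.1]{La} proved that
\begin{equation}\label{Lam}
\exp\big(-(A_0+o(1))e^{\pi V/2}\big)\le\Phi_p(V)\le\exp\big(-ce^{(\pi/2-0.188\ldots)V}\big)
\end{equation}
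for $1\ll V\le\frac2\pi\log\log p-2\log\log\log p$, with an explicit constant $A_0$. Autissier, Bonolis and Lamzouri \cite{ABL} obtained the exponent $\pi/2$ in the upper bound. Recently, Lebreton \cite{Le} showed that $-\log\Phi_p(V)=A_0e^{\pi V/2}(1+O(1/V))$ for
\begin{equation}\label{OldRange}
1\ll V\le\tfrac2\pi(\log\log p-2\log\log\log p)-O(1).
\end{equation}

The sharp results of \cite{ABL} and \cite{Le} cover many families with real complete sums, including those given by odd polynomials. For a general $f$ the complete sums are complex, and the monodromy group is $\mathrm{SL}_N$ with $N=d-1$. For such families, the bounds stated at the end of the introduction of \cite{ABL} have the shape $\exp(-\exp(V/\kappa+O(1)))$ with two different values of $\kappa$. The upper bound has $\kappa=4N/\pi^2$. The lower bound has $\kappa=N/\pi$ for even $N$, and $\kappa=N(1+\cos(\pi/N))/(2\pi)$ for odd $N$.

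We shall obtain an asymptotic formula for $\log\Phi_f(V;I)$ for every $f$, without the loss of $\log\log\log p$ in the range. Let $\xi$ be the rational number for which
$$f_0(x):=f(x-\xi)-f(-\xi)$$
has no term in $x^{d-1}$, and let $m$ be the denominator of $\xi$. We call $f$ \emph{symmetric} if $f_0$ is odd. All cubics are symmetric. With $N=d-1$, we define a compact group $G$ and numbers $M$, $D$ as follows.
$$
\begin{array}{l|ccc}
 & G&M&D\\ \hline
f\text{ symmetric}&\mathrm{USp}(N)&1&2N\\
f\text{ not symmetric, $N$ even}&\mathrm{SU}(N)&N/2&2N\\
f\text{ not symmetric, $N$ odd}&\mathrm{SU}(N)&N&2N\cos(\pi/(2N))
\end{array}
$$
Let $q$ be the denominator of $2M\xi$, put $v=\pi/(2M)$, and define
\begin{equation}\label{kappa}
\kappa:=\begin{cases}\dfrac D{\pi^2}\Big(\cos v+\dfrac v{\sin v}\Big)&\text{if }q=1,\\[3mm]
\dfrac D{\pi Mq}\cot\dfrac\pi{2Mq}&\text{if }q\ge2.\end{cases}
\end{equation}
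We say that $f$ has \emph{type I} if $q=M=1$, \emph{type II} if $q=1$ and $M\ge2$, and \emph{type III} if $q\ge2$. Odd polynomials have type I. Finally, let $\X$ be the trace of a Haar distributed element of $G$, let $\gamma$ be Euler's constant, and for symmetric $f$ put
$$
\mathcal I:=\frac1N\int_0^\infty\frac{\log\ex(e^{t\X})-Nt\one_{t\ge1}}{t^2}\,dt,\qquad A_0:=\frac N2e^{-\gamma-1-\mathcal I}.
$$
When $N=2$ this is the constant in \eqref{Lam}.

\begin{thm}\label{Main}
Let $f\in\mathbb Q[x]$ have degree at least $3$, and let $0<\eps<1/2$. There are a constant $C=C(f,\eps)$ and a number $A>0$, the latter depending only on $f$ and on $p\bmod m$, such that for $p^{1/2+\eps}\le|I|\le p$ and $C\le V\le\kappa\log\log p-C$ we have
$$\Phi_f(V;I)=\exp\big(-(A+o(1))e^{V/\kappa}\big).$$
Here $o(1)$ tends to $0$ as $V\to\infty$, uniformly in $p$ and $I$. If $f$ has type I, then $\kappa=N/\pi$, $A=A_0$, and the term $o(1)$ is $O(1/V)$.
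\end{thm}

\begin{rem}
A non-zero value of $\Phi_f(V;I)$ is at least $1/p$. Hence the formula fails when $V-\kappa\log\log p$ exceeds a suitable constant, and the range is optimal apart from the value of $C$. For Birch sums we reach proportions $p^{-c}$, whereas \eqref{OldRange} stops at $\exp(-c\log p/(\log\log p)^2)$.
\end{rem}

\begin{rem}
Here are some values of $\kappa$.
$$
\begin{array}{c|ccccc}
f&x^3&x^3+x^2&x^4&x^5&x^5+x^2\\ \hline
\text{type}&\mathrm I&\mathrm{III}&\mathrm{II}&\mathrm I&\mathrm{II}\\
\kappa&\frac2\pi&\frac4{\sqrt3\pi}&\frac9{2\pi^2}+\frac{\sqrt3}\pi&\frac4\pi&\frac{2\sqrt2(2+\pi)}{\pi^2}
\end{array}
$$
Neither of the two bounds of \cite{ABL} for $\mathrm{SL}_N$ is sharp. For $x^4$, say, they correspond to $0.716\ldots$ and $1.215\ldots$, while $\kappa=1.007\ldots$.
\end{rem}

Even for Birch sums, the largest incomplete sums that we find do not start at $n=0$. Let $\Phi_f^*(V;I)$ be defined like $\Phi_f(V;I)$, with the maximum taken over all intervals of at most $p$ integers $n$.

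\begin{thm}\label{AllIntervals}
Let $f$ be symmetric, and put
$$
\kappa^*:=\frac{4N}{\pi^2},\qquad \mathfrak b:=\max_{0\le\alpha\le1}\Big(\frac{\pi^2\alpha}4+2\sum_{r\ge1}\frac{\log|2\sin\pi r\alpha|}{4r^2-1}\Big).
$$
For $p^{1/2+\eps}\le|I|\le p$ and $C\le V\le\kappa^*\log\log p-C$, where $C=C(f,\eps)$, we have
$$\Phi_f^*(V;I)=\exp\Big(-\Big(\frac4\pi e^{1-\mathfrak b}A_0+o(1)\Big)e^{V/\kappa^*}\Big).$$
\end{thm}

Lebreton \cite{Le} proved that, in the real case, most large maxima occur near $x=p/2$. For type II the opposite happens: they avoid every fixed rational multiple of $p$.

\begin{thm}\label{Location}
Let $f$ have type II and let $\alpha_0\in[0,1]$ be rational. There is $\lambda>0$ with the following property. In the range of Theorem \ref{Main}, with $C$ now depending also on $\alpha_0$, the proportion of $a\in I$ for which a partial sum with $|x/p-\alpha_0|\le\lambda$ exceeds $V\sqrt p$ in modulus is at most $\Phi_f(V;I)^2$.
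\end{thm}

Lamzouri \cite{La} conjectured that $\M_{x^3}(a)\ll\log\log p$ for all $a$. We do not prove this, since the equidistribution estimates that we use cannot detect a set of $\sqrt p$ values of $a$. The method does give the following statement, with the sharp leading constant.

\begin{cor}\label{Extreme}
There is $C=C(f,\eps)$ such that $\M_f(a)\ge\kappa\log\log p-C$ for at least $p^{1-\eps}$ residues $a$, while $\M_f(a)\le\kappa\log\log p+C$ for all but $O(p^{1/2+\eps})$ residues $a$.
\end{cor}

Section 2 reduces the three theorems to two statements about Laplace transforms. In Section 3 we solve the extremal problem that produces $\kappa$, and in Section 4 we estimate the Laplace transform of the random model. Section 5 contains the input from algebraic geometry, and Section 6 completes the proofs. Implied constants may depend on $f$ and $\eps$. We write $\|t\|$ for the distance from $t$ to $\Z$.

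\section{Proof of Theorem \ref{Main}: Strategy and key ingredients}

For integers $n_1$ and $1\le l\le p$, let
$$S(a;l,n_1):=\frac1{\sqrt p}\sum_{n_1\le n<n_1+l}e_p(f_0(n)+an).$$
Choose $0\le b<m$ with $bp\equiv-m\xi\pmod m$. Then $(b,m)=1$, and $n_0:=\xi+bp/m$ is an integer congruent to $\xi$ modulo $p$. Hence
\begin{equation}\label{Shift}
\M_f(a)=\max_{1\le l\le p}|S(a;l,n_0)|,\qquad n_0/p=b/m+O(1/p).
\end{equation}
As in \cite{KS}, the model for $S(a;\alpha p,\beta p)$ is $\sum_hc_h(\alpha,\beta)\X(h)$, where the $\X(h)$ are independent copies of $\X$, and
$$c_0(\alpha,\beta):=\alpha,\qquad c_h(\alpha,\beta):=e(\beta h)\frac{e(\alpha h)-1}{2\pi ih}\quad(h\ne0).$$
The logarithm of its Laplace transform in the direction $\theta$ is
$$
L(s;\alpha,\beta,\theta):=\sum_{h\in\Z}\Lambda\big(se^{i\theta}c_h(\alpha,\beta)\big),\qquad\text{where }\Lambda(z):=\log\ex\big(e^{\re(z\X)}\big).
$$
Throughout, $0\le\alpha\le1$. Since $\X$ is bounded and has mean zero, $\Lambda$ is convex and Lipschitz, and $0\le\Lambda(z)\ll|z|^2$. Splitting the sum at $|h|=s^2$, we see that for $1\le s\le\log p$, a change of $O(1/p)$ in $\alpha$ and $\beta$ changes $L$ by $O(1)$.

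\begin{thm}\label{Model}
Let $\beta=b/m$ with $(b,m)=1$, and let $s\to\infty$.
\begin{enumerate}
\item[(a)] There is a real number $B=B(f,b)$ such that
$$\max_{\alpha,\theta}L(s;\alpha,\beta,\theta)=\kappa s\log s+Bs+o(s).$$
\item[(b)] For type I we have $B=\kappa(\gamma+\log(2/\pi)+\mathcal I)$, and the error in \textup{(a)} is $O(s/\log s)$. Moreover $L(s;1/2,\beta,\pi/2)=\kappa s\log s+Bs+O(s^{2/3})$.
\item[(c)] For type II, $L(s;\alpha,\beta,\theta)/s-\kappa\log s\to-\infty$, uniformly in $\theta$, when $s\to\infty$ and $\alpha$ tends to a rational number.
\item[(d)] If $f$ is symmetric, then with $B^*=\kappa^*(\gamma+\log(2/\pi)+\mathcal I-1+\mathfrak b)$ we have
$$\max_{\alpha,\beta',\theta}L(s;\alpha,\beta',\theta)=\kappa^*s\log s+B^*s+o(s).$$
\end{enumerate}
\end{thm}

Part (b) is due to Lebreton \cite{Le}, and its last assertion goes back to \cite{La,ABL}. We include a short proof. The second ingredient compares the true Laplace transform with the model for $s$ as large as a constant multiple of $\log p$.

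\begin{thm}\label{Transfer}
There are $\delta=\delta(f,\eps)\in(0,1)$ and complex numbers $\omega_p$ of modulus $1$ with the following property. Let $p^{1/2+\eps}\le|I|\le p$, and let $R\le\frac\eps2\log p$ be a large integer. There is a set $I'\subset I$ with $|I\setminus I'|\ll e^{-R}|I|$ such that, for $1\le s\le\delta R$ and every non-empty set $\mathcal P$ of triples $(l,n_1,\theta)$,
$$
\log\Big(\frac1{|I|}\sum_{a\in I'}e^{sZ_{\mathcal P}(a)}\Big)=\sup_{\mathcal P}L(s;l/p,n_1/p,\theta)+O(R^{2/3}),
$$
where $Z_{\mathcal P}(a):=\sup_{\mathcal P}\re\big(e^{i\theta}\omega_pS(a;l,n_1)\big)$.
\end{thm}

We recover the distribution by a form of the saddle-point argument in \cite[Section 6]{La}.

\begin{lem}\label{Saddle}
Let $\varphi(s)=\kappa s\log s+Bs$, and define $s_0$ by $\varphi'(s_0)=V$. Let $Z$ be a real function on a finite measure space with measure $\nu$. Suppose that $|\log\int e^{sZ}d\nu-\varphi(s)|\le\eta s_0$ for $s_0\le s\le2s_0$, where $1/s_0\le\eta\le\kappa/64$. Then
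$$\exp\big(-\kappa s_0-O(\sqrt\eta\,s_0)\big)\le\nu(Z>V)\le\exp(-\kappa s_0+\eta s_0).$$
\end{lem}

\begin{proof}
Since $\varphi(s)-s\varphi'(s)=-\kappa s$, the upper bound is Markov's inequality at $s_0$. Put $u=4\sqrt{\eta/\kappa}$, $s_j=(1+ju)s_0$ and $V_2=\varphi'(s_2)$. We have $\varphi''\ge\kappa/(2s_0)$ on $[s_0,s_2]$. Therefore the right-hand sides of
$$
\int_{Z\le V}e^{s_1Z}d\nu\le e^{us_0V}\int e^{s_0Z}d\nu,\qquad\int_{Z>V_2}e^{s_1Z}d\nu\le e^{-us_0V_2}\int e^{s_2Z}d\nu
$$
are both at most $\exp(\varphi(s_1)-\kappa u^2s_0/4+\eta s_0)\le e^{-2}\int e^{s_1Z}d\nu$. It follows that $\nu(Z>V)\ge\frac12\exp(\varphi(s_1)-\eta s_0-s_1V_2)$. As $V_2\le\varphi'(s_1)+\kappa u$, this gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main}, \ref{AllIntervals} and \ref{Location}]
Put $A=\kappa e^{-1-B/\kappa}$, so that $\kappa s_0=Ae^{V/\kappa}$, and take $R=\lceil(2/\delta+4\kappa)s_0\rceil$. If $C$ is large enough, then $R$ is large and at most $\frac\eps2\log p$. The set $I\setminus I'$ has density $O(e^{-4\kappa s_0})$ in $I$, which is negligible. Let $\nu$ give mass $1/|I|$ to each point of $I'$.

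Let $\mathcal P$ consist of all the triples $(l,n_0,\theta)$. Then $Z_{\mathcal P}=\M_f$ by \eqref{Shift}. By Theorems \ref{Model}(a) and \ref{Transfer}, Lemma \ref{Saddle} applies with $\eta=o(1)$. This proves the first assertion of Theorem \ref{Main}. For type I we can take $\eta\ll1/V$, which gives the sharper upper bound. For the sharper lower bound, let $\mathcal P$ consist of the single triple $((p+1)/2,n_0,\pi/2)$. Then $Z_{\mathcal P}\le\M_f$, and Lemma \ref{Saddle} applies with $\eta\ll s_0^{-1/3}$.

Theorem \ref{AllIntervals} follows in the same way from Theorem \ref{Model}(d), on taking all triples and replacing $\kappa,B$ by $\kappa^*,B^*$.

Finally, for type II, Theorem \ref{Model}(c) provides $\lambda>0$ such that $L(s;\alpha,b/m,\theta)\le\varphi(s)-2\kappa s$ whenever $|\alpha-\alpha_0|\le2\lambda$ and $s$ is large. Take the triples $(l,n_0,\theta)$ with $|l/p-\alpha_0|\le2\lambda$. By Markov's inequality at $s_0$, the proportion in Theorem \ref{Location} is at most $\exp(-(3+o(1))\kappa s_0)$. This is less than $\Phi_f(V;I)^2$ for large $V$.
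\end{proof}

\section{An extremal problem: the constant $\kappa$}

For large $z$, the function $\Lambda(z)$ is close to $\sigma(z):=\max_{g\in G}\re(z\tr g)$. Indeed,
\begin{equation}\label{LambdaSigma}
0\le\sigma(z)-\Lambda(z)\ll\log(1+|z|).
\end{equation}
This is clear for $|z|\le1$. For $|z|>1$ it follows by restricting the expectation to a ball of radius $1/|z|$ around a maximizing $g$. We also need the width $w(z):=\sigma(z)+\sigma(-z)$.

\begin{lem}\label{Width}
The function $\sigma$ is the maximum of finitely many real linear forms. The function $\phi\mapsto w(e^{i\phi})$ has period $2v$, and there is $\phi_0$ such that $w(e^{i(\phi_0+\phi)})=D\cos(\phi-v)$ for $0\le\phi\le2v$. Equivalently, for all $\phi$,
$$w(e^{i(\phi_0+\phi)})=D\sin v\sum_{j=0}^{M-1}|\sin(\phi+2vj)|.$$
\end{lem}

\begin{proof}
For $\mathrm{USp}(N)$ we have $\sigma(z)=N|\re z|$. For $\mathrm{SU}(N)$ with $N\ge3$, we check the classical fact that $\sigma(z)=N\max_j\re(ze(j/N))$. Multiplying by central elements, it suffices to show that $\sigma(e^{i\phi})\le N\cos\phi$ for $|\phi|\le\pi/N$.

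Let $e^{i\psi_j}$, with $|\psi_j|\le\pi$, be the eigenvalues of $e^{i\phi}g$. Their product is $e^{iN\phi}$, so $\sum|\psi_j|\ge N|\phi|$. If some $|\psi_j|\ge2\pi/3$, then $\sum(1-\cos\psi_j)\ge3/2\ge N(1-\cos\phi)$. Otherwise we sum the inequalities $\cos\psi_j\le\cos\phi-(|\psi_j|-|\phi|)\sin|\phi|$. These hold because $\sin t-\sin|\phi|$ has the sign of $t-|\phi|$ on $(0,2\pi/3)$.

If $N$ is even then $w=2\sigma$. If $N$ is odd then $w(e^{i\phi})=N\cos\phi+N\cos(\pi/N-\phi)$ on $[0,\pi/N]$. This gives the first formula for $w$. The second follows from $\sin v\sum_{j<M}\sin(\phi+2vj)=\cos(\phi-v)$.
\end{proof}

Fix $\beta=b/m$. On the group $\Gamma:=(\mathbb R/\Z)\times(\frac1m\Z/\Z)$ we define
\begin{align*}
z_\theta(x,y)&:=e^{i\theta}e(y)\frac{e(x)-1}{2\pi i}=\frac{\sin\pi x}\pi e^{i(\theta+\pi x+2\pi y)},\\
F_\theta(x,y)&:=\sigma(z_\theta(x,y))+\sigma(-z_\theta(-x,-y)).
\end{align*}
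Thus $\sigma(e^{i\theta}c_h)+\sigma(e^{i\theta}c_{-h})=F_\theta(\alpha h,\beta h)/h$ for $h\ge1$. The functions $F_\theta$ and $w\circ z_\theta$ have the same even part on $\Gamma$, and by Lemma \ref{Width},
\begin{equation}\label{wg}
w(z_\theta(x,y))=\frac{D\sin v}\pi\sum_{j=0}^{M-1}g_{\theta-\phi_0+2\pi y+2vj}(x),\qquad g_\psi(x):=|\sin\pi x\,\sin(\pi x+\psi)|.
\end{equation}
When $q=1$ we have $2\pi y\in2v\Z$, so \eqref{wg} does not depend on $y$.

\begin{lem}\label{gLemma}
Let $0\le\psi\le\pi$, and let $r,n$ be positive integers. Then
\begin{gather}
\int_0^1g_\psi(x)dx=\frac{\sin\psi+(\pi/2-\psi)\cos\psi}\pi=\frac4{\pi^2}\sum_{k\in\Z}\frac{\cos2k\psi}{(4k^2-1)^2},\label{gMean}\\
\int_0^1g_\psi(x)\cos(2\pi rx)dx=-\frac{\sin\psi\,\cos^2r\psi}{\pi r^2}+O(r^{-3}),\label{gCoef}\\
\frac1n\sum_{j=1}^ng_\psi(j/n)\le\int_0^1g_\psi(x)dx.\label{gRiemann}
\end{gather}
The last inequality is strict if $0<\psi<\pi$.
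\end{lem}

\begin{proof}
With $t=2\pi x+\psi$ we have
$$g_\psi(x)=\tfrac12(\cos\psi-\cos t)+K(t),\qquad K(t):=\max(\cos t-\cos\psi,0).$$
Integration gives the first equality in \eqref{gMean}. The second is Parseval's formula for $|\sin t|=-\frac2\pi\sum_ke^{2ikt}/(4k^2-1)$. For $r\ge2$ the integral in \eqref{gCoef} is
$$\frac{\cos r\psi}\pi\int_0^\psi K(t)\cos rt\,dt=\cos r\psi\,\frac{\cos\psi\sin r\psi-r\sin\psi\cos r\psi}{\pi r(r^2-1)},$$
which proves \eqref{gCoef}.

The assertions about \eqref{gRiemann} are clear if $n=1$ or $\psi\in\{0,\pi\}$. Since $g_{\pi-\psi}(x)=g_\psi(-x)$, we may suppose that $n\ge2$ and $0<\psi\le\pi/2$. The Riemann sum is exact for $\cos\psi-\cos t$, so only $K$ matters. Put $u=2\pi/n$ and $\rho(t)=\{t\}(1-\{t\})$. On $[-\pi,\pi]$, the measure $K''$ has density $-\cos t$ on $(-\psi,\psi)$ and masses $\sin\psi$ at $\pm\psi$. The error formula for the trapezoidal rule gives
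\begin{align*}
u\sum_{j=1}^nK(\psi+ju)-\int_{-\pi}^\pi K(t)dt&=\frac{u^2}2\int_{-\pi}^\pi\rho\Big(\frac{\psi-t}u\Big)dK'(t)\\
&=\frac{u^2}2\int_0^\psi\Big(\rho\Big(\frac{2\psi}u\Big)-\rho\Big(\frac{\psi-t}u\Big)-\rho\Big(\frac{\psi+t}u\Big)\Big)\cos t\,dt.
\end{align*}
For $0<x,y<1$ we have $\rho(x)+\rho(y)-\rho(x+y)=2\min(xy,(1-x)(1-y))>0$. Hence the last integrand is negative almost everywhere.
\end{proof}

Write $\langle\cdot\rangle$ for the limiting mean over $h\ge1$, and put
$$\mu(\alpha,\theta):=\langle F_\theta(\alpha h,\beta h)\rangle=\langle w(z_\theta(\alpha h,\beta h))\rangle.$$
These are means over the closed subgroup generated by $(\alpha,\beta)$. For irrational $\alpha$ this subgroup is $\Gamma$, and we denote the common value by $\mu_\infty(\theta)$.

\begin{pro}\label{Means}
For type II, $\max_\theta\mu_\infty(\theta)=\kappa$, and $\mu(\alpha,\theta)<\kappa$ whenever $\alpha$ is rational. For type III, $\max_\theta\mu_\infty(\theta)<\kappa$, and $\mu(\alpha,\theta)\le\kappa$ whenever $\alpha$ is rational, with equality for some such pair $(\alpha,\theta)$.
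\end{pro}

\begin{proof}
Suppose that $f$ has type II. The series in \eqref{gMean} has positive coefficients, so by \eqref{wg} the function $\mu_\infty$ is largest at $\theta=\phi_0$. We have
$$\sum_{j<M}\sin2vj=\cot v,\qquad\sum_{j<M}\cos2vj=1,\qquad\sum_{j<M}j\cos2vj=\frac M2-\frac1{2\sin^2v},$$
where the sums start at $j=0$. Hence $\mu_\infty(\phi_0)=D\pi^{-2}\sin v\,(\cot v+v/\sin^2v)=\kappa$. Since $M\ge2$, at least one of the angles in \eqref{wg} is not in $\pi\Z$. Thus \eqref{gRiemann} gives $\mu(\alpha,\theta)<\mu_\infty(\theta)$ for rational $\alpha$.

Now suppose that $q\ge2$. Let $n$ and $k$, possibly infinite, be the orders of $\alpha$ and $M(\alpha+2\beta)$ in $\mathbb R/\Z$. By Lemma \ref{Width},
$$\mu(\alpha,\theta)=\frac D\pi\big\langle|\sin\pi\alpha h|\cos v\tau_h\big\rangle,$$
where $\tau_h\in[-1,1)$ is defined by $v(1+\tau_h)\equiv\theta-\phi_0+\pi(\alpha+2\beta)h\pmod{2v}$. The $\tau_h$ are equidistributed on $k$ points with spacing $2/k$, or on $[-1,1)$ if $k=\infty$. Also $\langle|\sin\pi\alpha h|\rangle=\frac1n\cot\frac\pi{2n}$, which increases with $n$ to the limit $2/\pi$.

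If $k=1$ then $n\mid Mq$, so $\mu(\alpha,\theta)\le\kappa$. Write $-2M\beta=b'/q$, and choose $0<b''<Mq$ coprime to $Mq$ with $b''\equiv b'\pmod q$. Then $\alpha=b''/(Mq)$ has $k=1$ and $n=Mq$. Equality holds for this $\alpha$ when $\theta=\phi_0+v$.

Next let $k\ge2$ and $M=1$. Both factors in the mean have mean square at most $1/2$, so $\mu(\alpha,\theta)\le D/(2\pi)\le\kappa$. Moreover, $\mu_\infty(\theta)$ is the average of $\frac D\pi\int_0^1g_\psi$ over $q$ angles which are distinct modulo $\pi$. By \eqref{gMean}, it is strictly less than $D/(2\pi)$.

Finally let $k\ge2$ and $M\ge2$, so that $v\le\pi/4$. Put $u=1-\cos v<1/2$ and $S_h=\frac\pi2|\sin\pi\alpha h|$. Then $\bar S:=\langle S_h\rangle\le1$ and $\langle S_h^2\rangle\le\pi^2/8<5/4$. Let $\varsigma\le1/2$ be the standard deviation of $\tau_h^2$. We use the inequality $\cos v\tau\le1-u\tau^2$ for $|\tau|\le1$, and apply Cauchy--Schwarz to the covariance of $S_h$ and $\tau_h^2$. Since $(5/4-\bar S^2)^{1/2}\le\frac12+2(1-\bar S)$, this gives
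$$
\langle S_h\cos v\tau_h\rangle\le\bar S\big(1-u\langle\tau_h^2\rangle\big)+u\varsigma(5/4-\bar S^2)^{1/2}\le1-u\big(\langle\tau_h^2\rangle-\varsigma/2\big).
$$
Put $\bar\tau=\langle\tau_h\rangle$ and $\nu=(1-k^{-2})/3$. The central moments of $\tau_h$ of orders $2,3,4$ are $\nu$, $0$ and $\nu(3-7k^{-2})/5$. Hence
$$\langle\tau_h^2\rangle=\nu+\bar\tau^2,\qquad\frac\varsigma2=\sqrt{\nu\Big(\bar\tau^2+\frac{1-4k^{-2}}{15}\Big)}\le\frac\nu4+\bar\tau^2+\frac{1-4k^{-2}}{15},$$
and so $\langle\tau_h^2\rangle-\varsigma/2\ge11/60$. On $(0,\pi/4]$ we have $1-\cos v\ge0.47v^2$ and $1-\frac v2\cot\frac v2\le0.085v^2$. Indeed, after division by $v^2$ both functions are monotone, and it is enough to check $v=\pi/4$. As $0.47\cdot11/60>0.085$, we conclude that
$$\mu(\alpha,\theta)<\frac{2D}{\pi^2}\cdot\frac v2\cot\frac v2=\frac D{2\pi M}\cot\frac\pi{4M}\le\kappa.$$
This includes the case of irrational $\alpha$, and completes the proof.
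\end{proof}

\section{The Laplace transform of the random model: Proof of Theorem \ref{Model}}

Put $\Xi(s;\alpha,\theta):=L(s;\alpha,\beta,\theta)/s-\kappa\log s$, and for $u>0$ let
$$\Theta_\theta(u,x,y):=\Lambda\big(z_\theta(x,y)/u\big)+\Lambda\big(-z_\theta(-x,-y)/u\big)-\one_{u\le1}F_\theta(x,y)/u.$$
This is $O(\log(2/u))$ for $u\le1$ by \eqref{LambdaSigma}, and it is $O(u^{-2})$ for $u>1$. Grouping $h$ with $-h$, we obtain
\begin{equation}\label{Decomp}
\Xi(s;\alpha,\theta)=\sigma(\alpha e^{i\theta})+U(s;\alpha,\theta)-\kappa\log s+W(s;\alpha,\theta)+O\Big(\frac{\log s}s\Big),
\end{equation}
where
$$U(s;\alpha,\theta):=\sum_{1\le h\le s}\frac{F_\theta(\alpha h,\beta h)}h,\qquad W(s;\alpha,\theta):=\frac1s\sum_{h\ge1}\Theta_\theta\Big(\frac hs,\alpha h,\beta h\Big)\ll1.$$

Expand $F_\theta(x,y)=\sum_{r\in\Z}\sum_{k\bmod m}\widehat F_\theta(r,k)e(rx+ky)$. By Lemma \ref{Width}, $F_\theta$ is Lipschitz in $x$, and becomes convex in $x$ after adding a fixed multiple of $x^2$. Its second derivative in $x$ is thus a measure of bounded total variation, so $\widehat F_\theta(r,k)\ll(1+r^2)^{-1}$. Let $F_\theta^{>T}$ be the part of the series with $|r|>T$. For $1\le s'\le s$ and $T\ge1$ we then have
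\begin{equation}\label{Crude}
\mathcal R_T:=\sum_{s'\le h\le s}\frac{F_\theta^{>T}(\alpha h,\beta h)}h\ll\frac{\log(2s/s')}T.
\end{equation}
For type II we need to know that $\mathcal R_T$ is essentially negative. Recall the standard estimate
\begin{equation}\label{ell}
\sum_{s'\le h\le s}\frac{e(ht)}h=\ell(t)+O(1),\qquad\ell(t):=\log\frac{\min(s,1/\|t\|)}{\min(s',1/\|t\|)}\ge0.
\end{equation}

\begin{lem}\label{Negative}
Let $f$ have type II, and put $\Sigma_T:=\sum_{r>T}\ell(r\alpha)/r^2$. There are positive constants $T_0,C_1,C_2$ such that for $T\ge T_0$, uniformly in $\alpha,\theta,s',s$,
$$-C_1\Sigma_T-O(1/T)\le\mathcal R_T\le-C_2\Sigma_T+O(1/T).$$
\end{lem}

\begin{proof}
The even part of $F_\theta$ does not depend on $y$, so it has the form $\sum_{r\ge0}a_r\cos2\pi rx$. By \eqref{ell} the odd part contributes $O(1/T)$, and $\mathcal R_T=\sum_{r>T}a_r\ell(r\alpha)+O(1/T)$. This gives the lower bound. With $\psi_j=\theta-\phi_0+2vj$, equations \eqref{wg} and \eqref{gCoef} give
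$$a_r=-\frac{2D\sin v}{\pi^2r^2}\sum_{j=0}^{M-1}|\sin\psi_j|\cos^2r\psi_j+O(r^{-3}),$$
and $\sum_j|\sin\psi_j|\ge\cot v\ge1$ by Lemma \ref{Width}. Now $\ell(2t)\ge\ell(t)-\log2$, since $\|2t\|\le2\|t\|$, and $\cos^2t+\cos^22t\ge7/16$. Hence, for every $\psi$,
$$
\sum_{r>T}\frac{\ell(r\alpha)\cos^2r\psi}{r^2}\ge\frac18\sum_{r>T}\frac{\ell(r\alpha)\cos^2r\psi+\ell(2r\alpha)\cos^22r\psi}{r^2}\ge\frac7{128}\Sigma_T-O(1/T).
$$
The terms $O(r^{-3})$ contribute $O(\Sigma_T/T)$, which is absorbed if $T_0$ is large.
\end{proof}

\begin{proof}[Proof of \textup{(a)} for types II and III, and of \textup{(c)}]
Consider a sequence with $s_n\to\infty$, $\alpha_n\to\alpha$ and $\theta_n\to\theta$, and write $\Xi_n=\Xi(s_n;\alpha_n,\theta_n)$. We describe $\Xi_n$ in two cases.

\emph{Case 1: $\alpha$ is irrational.} By Weyl's criterion, the points $(h/s_n,\alpha_nh,\beta h)$ with $h\le Ks_n$ become equidistributed in $[0,K]\times\Gamma$, for each fixed $K$. By the bounds for $\Theta_\theta$, it follows that $W(s_n;\alpha_n,\theta_n)\to W_\theta:=\int_0^\infty\int_\Gamma\Theta_\theta$. Thus, for fixed $T$,
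\begin{equation}\label{Irr}
\Xi_n=(\mu_\infty(\theta_n)-\kappa)\log s_n+\mathcal B_T(\alpha,\theta)+\mathcal R_T+o(1).
\end{equation}
Here $\mathcal R_T$ is taken at $(s_n,\alpha_n,\theta_n)$ with $s'=1$, and
$$\mathcal B_T(\alpha,\theta):=\sigma(\alpha e^{i\theta})+\gamma\mu_\infty(\theta)+W_\theta-\sum_{\substack{|r|\le T,\ k\bmod m\\(r,k)\ne(0,0)}}\widehat F_\theta(r,k)\log\big(1-e(r\alpha+k\beta)\big).$$
For type III, Proposition \ref{Means} and \eqref{Crude} with $T$ large show that $\Xi_n\to-\infty$.

For type II, call $(\alpha,\theta)$ \emph{admissible} if $\mu_\infty(\theta)=\kappa$ and $\sum_{r\ge1}r^{-2}\log(1/\|r\alpha\|)<\infty$. The pair $(\sqrt2-1,\phi_0)$ is an example. At a fixed admissible pair, Lemma \ref{Negative} shows that $\mathcal R_T\to0$ as $T\to\infty$, uniformly in $s$. By \eqref{Irr}, the limits
$$\mathcal B(\alpha,\theta):=\lim_{s\to\infty}\Xi(s;\alpha,\theta)=\lim_{T\to\infty}\mathcal B_T(\alpha,\theta)$$
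therefore exist, and are finite and equal. Return to the general sequence, and suppose that $\Xi_n$ is bounded below. Then \eqref{Irr} and Lemma \ref{Negative} force $\mu_\infty(\theta)=\kappa$ and $\Sigma_{T_0}=O(1)$ along the sequence. By Fatou's lemma $(\alpha,\theta)$ is admissible. Since $\mathcal R_T\le O(1/T)$, letting $n\to\infty$ and then $T\to\infty$ in \eqref{Irr} gives
\begin{equation}\label{USC}
\limsup\Xi_n\le\mathcal B(\alpha,\theta).
\end{equation}

\emph{Case 2: $\alpha$ is rational.} Here implied constants may depend on $\alpha$. Put $t_n=\alpha_n-\alpha$ and $y_n=\min(s_n,1/|t_n|)$, so that $y_n\to\infty$. As $F_\theta$ is Lipschitz and $F_\theta(\alpha h,\beta h)$ is periodic in $h$, the terms $h\le y_n$ of $U(s_n;\alpha_n,\theta_n)$ contribute $\mu(\alpha,\theta_n)\log y_n+O(1)$.

If $y_n<s_n$, $T$ is fixed and $n$ is large, then $\|r\alpha_n+k\beta\|\ge|t_n|=1/y_n$ for all $(r,k)\ne(0,0)$ with $|r|\le T$. By \eqref{ell}, the terms $y_n<h\le s_n$ contribute $\mu_\infty(\theta_n)\log(s_n/y_n)+\mathcal R_T+O_T(1)$, where now $s'=y_n$. We apply Lemma \ref{Negative} for type II, and \eqref{Crude} with $T$ large for type III. By Proposition \ref{Means} we obtain
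\begin{equation}\label{Rat}
\Xi_n\le(\mu(\alpha,\theta_n)-\kappa)\log y_n-c\log(s_n/y_n)+O(1),
\end{equation}
with $c=0$ for type II and $c>0$ for type III. For type II we have $\mu(\alpha,\theta)<\kappa$, so $\Xi_n\to-\infty$. By compactness in $\theta$, this proves (c).

For type III, suppose that $\Xi_n$ is bounded below. Then \eqref{Rat} shows that $s_nt_n$ is bounded and that $\mu(\alpha,\theta)=\kappa$. In particular $0<\alpha<1$. Pass to a subsequence with $s_nt_n\to t$, and split $h$ into classes modulo a common denominator of $\alpha$ and $\beta$. Then $W(s_n;\alpha_n,\theta_n)$ and
$$U(s_n;\alpha_n,\theta_n)-U(s_n;\alpha,\theta_n)=\frac1{s_n}\sum_{h\le s_n}\frac{F_{\theta_n}(\alpha h+t_nh,\beta h)-F_{\theta_n}(\alpha h,\beta h)}{h/s_n}$$
are finite combinations of Riemann sums in the variable $h/s_n$, the latter with bounded summands. They converge to limits depending only on $(\alpha,t,\theta)$. So does $U(s_n;\alpha,\theta_n)-\mu(\alpha,\theta_n)\log s_n$, by periodicity. Hence
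$$\Xi_n=(\mu(\alpha,\theta_n)-\kappa)\log s_n+\mathcal C(\alpha,t,\theta)+o(1)$$
for a real number $\mathcal C(\alpha,t,\theta)$. The same computation applies to $(s,\alpha+t/s,\theta)$. Therefore, along our subsequence,
\begin{equation}\label{USC2}
\limsup\Xi_n\le\mathcal C(\alpha,t,\theta)=\lim_{s\to\infty}\Xi(s;\alpha+t/s,\theta).
\end{equation}

\emph{Conclusion.} Let $B=\limsup_{s\to\infty}\max_{\alpha,\theta}\Xi(s;\alpha,\theta)$. We have $B>-\infty$: use an admissible pair for type II, and a rational $\alpha$ with $\mu(\alpha,\theta)=\kappa$ for type III. By compactness there is a sequence as above with $\Xi_n\to B$. For type II it must fall under Case 1, and for type III under Case 2. Then \eqref{USC} or \eqref{USC2} shows that $B$ is finite and that $\liminf_{s\to\infty}\max_{\alpha,\theta}\Xi\ge B$. This proves (a). It also shows that for type II,
\begin{equation}\label{Bmax}
B=\max\{\mathcal B(\alpha,\theta):(\alpha,\theta)\text{ admissible}\}.
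\end{equation}
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
Here $\Lambda(z)$ is an increasing function of $|\re z|$. For given $\alpha$, the maximum is therefore attained at $\beta'=-\alpha/2$ and $\theta=0$, where every $c_h$ is real. It equals
$$\Lambda(s\alpha)+2\sum_{h\ge1}\Lambda\big(sz(\alpha h)/h\big),\qquad z(x):=|\sin\pi x|/\pi.$$
Thus \eqref{Decomp} holds with $\kappa^*$ in place of $\kappa$, with $\theta=0$ and no variable $y$, and with
$$F(x)=2Nz(x)=\kappa^*\Big(1-2\sum_{r\ge1}\frac{\cos2\pi rx}{4r^2-1}\Big),\qquad\Theta(u,x)=2\Lambda\Big(\frac{z(x)}u\Big)-\one_{u\le1}\frac{F(x)}u.$$
The mean of $F(\alpha h)$ is $\kappa^*$ for irrational $\alpha$, and is smaller for rational $\alpha$. Lemma \ref{Negative} is immediate for $F$, by \eqref{ell} and the sign of the coefficients. So the argument for type II applies, and the limit is given by \eqref{Bmax}.

The substitution $t=z(x)/u$ gives $\int_0^\infty\Theta(u,x)du=2Nz(x)(\mathcal I+\log z(x))$. Since $\int_0^{\pi/2}\sin t\log\sin t\,dt=\log2-1$, we find that $W_0=\kappa^*(\mathcal I+\log(2/\pi)-1)$. Therefore
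$$\mathcal B(\alpha,0)=N\alpha+\kappa^*\Big(\gamma+\mathcal I+\log\frac2\pi-1+2\sum_{r\ge1}\frac{\log|2\sin\pi r\alpha|}{4r^2-1}\Big).$$
The series equals $-\infty$ when $\alpha$ is not admissible, so the maximum is $B^*$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}, and hence of \textup{(a)} for type I]
We have $e(\beta h)=\pm1$ and $\Lambda$ is even, so we may take $\beta=0$. Put $\lambda_h=\Lambda(s/(\pi h))$. Using \eqref{LambdaSigma} for $h\le\sqrt s$, and comparing the remaining sum with an integral, we get
$$\mathcal S:=\sum_{h\ge1}\lambda_h=\kappa s\big(\log(s/\pi)+\gamma+\mathcal I\big)+O(s^{2/3}).$$
Next, uniformly in $t$,
\begin{equation}\label{Cos}
-\sum_{h\ge1}\lambda_h\cos2\pi th\le\kappa s\log2+O(s^{2/3}),
\end{equation}
with equality for $t=1/2$. To see this, note that $-\sum_{h\le n}\cos(2\pi th)/h\le\log2+O(1/n)$, with equality for $t=1/2$. Indeed, the left side is $\log|2\sin\pi t|+O(1/(n\|t\|))$, and by \eqref{ell} it is negative if $n$ and $1/\|t\|$ are both large. Write $\lambda_h=\kappa s\varpi_h/h$. By convexity $\varpi_h$ decreases to $0$, and $\varpi_h=1+O(s^{-1/2}\log s)$ for $h\le\sqrt s$. Partial summation now gives \eqref{Cos}. In particular,
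$$L(s;1/2,0,\pi/2)=\sum_{h\ge1}\lambda_h(1-\cos\pi h)=\mathcal S+\kappa s\log2+O(s^{2/3}),$$
which is the last assertion of (b).

For general $(\alpha,\theta)$, put $c=|\sin\theta|$, $x=\alpha h$, $P=2c\sin^2\pi x$ and $Q=|\cos\theta\sin2\pi x|$. Then $P+Q\le2$. As in \cite{Le}, convexity shows that the terms $\pm h$ of $L$ contribute
$$\Lambda\Big(\frac{s(P+Q)}{2\pi h}\Big)+\Lambda\Big(\frac{s|P-Q|}{2\pi h}\Big)\le\lambda_h\max(P,Q).$$
If $c<1/2$ we use
$$\max(P,Q)\le\frac{1+P^2+Q^2}2=\frac{3+2c^2}4-c^2\cos2\pi x-\frac{1-2c^2}4\cos4\pi x,$$
and \eqref{Cos} gives $L\le\frac78\mathcal S+O(s)$. If $c\ge1/2$ we use
$$\max(P,Q)\le2c\sin^2\pi x+\frac{1-c^2}{2c}\cos^2\pi x=\frac{3c^2+1}{4c}-\frac{5c^2-1}{4c}\cos2\pi x.$$
On the right, the first fraction is at most $1-\frac18\cos^2\theta$, and the second lies in $[0,1]$. Including the term $h=0$, we obtain
$$L\le\mathcal S+\kappa s\log2+Ns|\cos\theta|-\tfrac18\mathcal S\cos^2\theta+O(s^{2/3})\le\mathcal S+\kappa s\log2+O(s/\log s),$$
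as required.
\end{proof}

\section{Ingredients from algebraic geometry and a maximal inequality}

For a continuous class function $F=\sum_\rho\widehat F(\rho)\tr\rho$ on a compact group, we use the Fourier algebra norm
$$\|F\|_A:=\sum_\rho|\widehat F(\rho)|\dim\rho,$$
where $\rho$ runs over the irreducible representations. It satisfies $\|F\|_\infty\le\|F\|_A$ and $\|F_1F_2\|_A\le\|F_1\|_A\|F_2\|_A$. Let $\Omega=\prod_{|h|<p/2}G$, with Haar probability $\pr$ and expectation $\ex$, and let $\X(h)$ be the trace of the coordinate of index $h$. The next lemma follows the method of \cite{KS} and \cite{Pe}. What matters here is that the bound does not depend on the number of shifts.

\begin{lem}\label{Algebraic}
There are $\omega_p$ of modulus $1$ and conjugacy classes $\vartheta(a)$ in $G$, for $a\in\mathbb F_p$, such that $\omega_pS(a;p,0)=\tr\vartheta(a)$ and the following holds. Let $\pr_I$ and $\ex_I$ refer to the class $(\vartheta(a-h))_{|h|<p/2}$, with $a$ uniform in an interval $I$ of length at most $p$. Then every continuous class function $F$ on $\Omega$ satisfies
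$$|\ex_IF-\ex F|\ll\Delta\|F\|_A,\qquad\Delta:=\sqrt p\log p/|I|.$$
\end{lem}

\begin{proof}
Let $\mathcal F$ be the Fourier transform of the Artin--Schreier sheaf attached to $e_p(f_0(x))$. It is lisse of rank $N$ on $\mathbb A^1$ and pure of weight $1$, its trace at $a$ is $-\sqrt pS(a;p,0)$, and its slopes at infinity equal $d/N\le2$. Since $p$ is large and $f_0$ has no term in $x^{d-1}$, its determinant is geometrically trivial and its geometric monodromy group is $\mathrm{SL}_N$ or $\mathrm{Sp}_N$. These facts are due to Katz \cite[Theorems 17 and 19]{Ka1}; see also \cite[Proposition 11.6]{Su}.

Geometrically, the translate $[+h]^*\mathcal F$ and the dual $\mathcal F^\vee$ are the transforms attached to $f_0(x)+hx$ and $-f_0(-x)$. By Fourier inversion, two polynomials of degree $d<p$ give geometrically isomorphic transforms exactly when they differ by a constant. So $\mathcal F$ is self-dual exactly when $f$ is symmetric, and its geometric monodromy group is the complexification $G_{\mathbb C}$ of $G$.

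The normalizer of $G_{\mathbb C}$ in $\mathrm{GL}_N$ is generated by $G_{\mathbb C}$ and the scalars. After a constant twist, the arithmetic monodromy group is therefore also $G_{\mathbb C}$, and the weight is $0$. The semisimplified Frobenius classes then define $\vartheta(a)$, and the twist defines $\omega_p$.

Suppose that $[+h]^*\mathcal F$ is geometrically isomorphic to $\mathcal F\otimes\mathcal L$ or $\mathcal F^\vee\otimes\mathcal L$, with $\mathcal L$ lisse of rank one on $\mathbb A^1$. Taking determinants, $\mathcal L$ has order dividing $N$. It is thus tame, and hence trivial. So $hx$ or $f_0(x)+f_0(-x)+hx$ is constant, and $h=0$. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka2}, the direct sum of all the $p$ translates of $\mathcal F$ has geometric monodromy group $G_{\mathbb C}^p$.

A non-trivial irreducible representation $\rho$ of $\Omega$ therefore gives a geometrically irreducible lisse sheaf on $\mathbb A^1$, of weight $0$ and rank $\dim\rho\ge2$, with slopes at most $2$. The same is true after twisting by an additive character. Only $H^1_c$ can be non-zero, and by the Euler--Poincar\'e formula its dimension is $\mathrm{Swan}_\infty-\dim\rho\le\dim\rho$. Deligne's theorem \cite{De} gives
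$$\Big|\sum_{a\in\mathbb F_p}e_p(ta)\tr\rho\big((\vartheta(a-h))_h\big)\Big|\le\sqrt p\dim\rho\qquad(t\in\mathbb F_p).$$
Completing the sum over $I$, we get $\ex_I\tr\rho\ll\Delta\dim\rho$. The lemma follows on summing over $\rho$.
\end{proof}

By Fourier inversion modulo $p$, the number $\omega_pS(a;l,n_1)$ is the value at $(\vartheta(a-h))_h$ of
\begin{equation}\label{Planch}
\sum_{|h|<p/2}\tilde c_h\X(h),\qquad\tilde c_0=\frac lp,\qquad\tilde c_h=\frac{e_p(h(n_1+l-\frac12))-e_p(h(n_1-\frac12))}{2ip\sin(\pi h/p)}.
\end{equation}
In this formula the arguments of $e_p$ are real numbers. For $0<|h|<p/2$ we have $p|\sin(\pi h/p)|\ge2|h|$ and $\tilde c_h=c_h(l/p,n_1/p)+O(1/p)$.

Let $1\le R\le\log p$ be an integer. Put $H_j=2^jR$ and
$$T_j(t):=\sum_{\substack{H_j<|h|\le H_{j+1}\\|h|<p/2}}\frac{e(th)\X(h)}{p\sin(\pi h/p)},\qquad T_j^*:=\max_{t\in\mathbb R}|T_j(t)|.$$
The terms $H_j<|h|\le H_{j+1}$ contribute at most $T_j^*$ in modulus to \eqref{Planch}, whatever $l$ and $n_1$ are. Dyadic decompositions of this kind are used in \cite{BGGK} and \cite{La}. We bound $T_j^*$ through an integral over $t$, so no estimate for short exponential sums is needed.

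\begin{lem}\label{Maximal}
There is $j_0=j_0(f,\eps)\ge1$ such that the event $\E:=\{T_j^*>j^{-2}\text{ for some }j\ge j_0\}$ satisfies
$$\pr(\E)\ll e^{-R},\qquad\pr_I(\E)\ll e^{-R}+p^{1/2+\eps/4}/|I|.$$
\end{lem}

\begin{proof}
Let $k=\lceil4R/j\rceil+4\le9R$ and $Q_j=\int_0^1|T_j(t)|^{2k}dt$. The trigonometric polynomial $T_j^k$ has at most $5kH_j$ frequencies, so $(T_j^*)^{2k}\le5kH_jQ_j$ by Cauchy--Schwarz and Parseval. Khintchine's inequality for bounded independent centered variables gives $\ex Q_j\le(C_3k/H_j)^k$, with $C_3=C_3(N)$.

When $Q_j$ is expanded, only the terms with $h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}$ survive. There are at most $(2H_j)^{2k-1}$ of them, each of norm at most $(N/(2H_j))^{2k}$. Hence $\|Q_j\|_A\le N^{2k}/H_j$, and Lemma \ref{Algebraic} gives
$$\pr_I(T_j^*>j^{-2})\ll kH_j\big(9C_3j^42^{-j}\big)^k+k\Delta(Nj^2)^{2k}.$$
Choose $j_0$ so that $9C_3j^42^{-j}\le e^{-j/2}$ and $(Nj^2)^{8/j}\le e^{\eps/8}$ for $j\ge j_0$. The first term is then $O(R^22^je^{-2R-2j})$, and its sum over $j$ is $O(e^{-R})$. Only $j\ll\log p$ occur, so the second terms add up to $O(\Delta p^{\eps/8}(\log p)^{22})$. For $\pr$ the second terms are absent.
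\end{proof}

\section{Completing the proofs: Theorem \ref{Transfer} and Corollary \ref{Extreme}}

The factor $(\log\log p)^2$ lost in earlier work comes from expanding the whole exponential into moments. We keep the low frequencies inside the exponential, using the following bound.

\begin{lem}\label{Norm}
There is $C_4=C_4(G)$ such that $\|e^{\re(z\tr g)}\|_A\le(1+|z|)^{C_4}e^{\Lambda(z)}$ for all $z\in\mathbb C$.
\end{lem}

\begin{proof}
Let $F(g)=e^{\re(z\tr g)}$. Submultiplicativity gives $\|F\|_A\le e^{N|z|}$, which suffices for $|z|\le1$. Let $\mathcal D$ be the Casimir operator of $G$, with eigenvalue $\lambda_\rho\ge0$ on $\tr\rho$. By Weyl's dimension formula, $\sum_\rho(\dim\rho)^2(1+\lambda_\rho)^{-2k}$ converges for some integer $k=k(G)$. For $|z|>1$, Cauchy--Schwarz and Parseval give
$$\|F\|_A\ll\|(1+\mathcal D)^kF\|_2\ll|z|^{2k}e^{\sigma(z)}.$$
The result follows from \eqref{LambdaSigma}.
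\end{proof}

For the high frequencies we use Taylor polynomials whose degrees decrease from one block to the next. This device comes from the work of Harper \cite{Ha} and of Radziwi\l\l\ and Soundararajan \cite{RS} on moments of $L$-functions.

\begin{proof}[Proof of Theorem \ref{Transfer}]
Let $I'$ be the set of $a\in I$ for which $\E$ does not occur. By our hypotheses and Lemma \ref{Maximal}, the quantities $\Delta$, $\pr(\E)$ and $\pr_I(\E)$ are all $O(e^{-R})$. Put $J=\lceil R^{1/3}\rceil>j_0$ and $H=H_J=p^{o(1)}$. For a triple $(l,n_1,\theta)$, write
$$Y:=\re\Big(e^{i\theta}\sum_{|h|\le H}\tilde c_h\X(h)\Big)=Y_*+\sum_{j_0\le j<J}Y_j,$$
where $Y_*$ collects the terms $|h|\le H_{j_0}$, and $Y_j$ those with $H_j<|h|\le H_{j+1}$. Then
$$\mathcal L:=\log\ex e^{sY}=L(s;l/p,n_1/p,\theta)+O(sH/p+s^2/H),$$
and the error is $O(1)$. We claim that if $\delta$ is small enough then, uniformly as $R\to\infty$,
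\begin{equation}\label{Claim}
\ex_I\big(\one_{\E^c}e^{sY}\big)=(1+o(1))e^{\mathcal L}.
\end{equation}

Put $k_j=\lceil10\delta R/j^2\rceil$, and define
$$P_j:=\sum_{0\le k<k_j}\frac{(sY_j)^k}{k!},\qquad Q:=e^{sY_*}\prod_{j_0\le j<J}P_j.$$
Outside $\E$ we have $|sY_j|\le k_j/10$, so $|P_je^{-sY_j}-1|\le e^{k_j/5}(e/10)^{k_j}\le e^{-k_j}$. Since $k_j\ge10\delta R^{1/3}$ for $j<J$, it follows that
\begin{equation}\label{QApprox}
Q=(1+o(1))e^{sY}\quad\text{outside }\E.
\end{equation}
As $\|Y_j\|_A\le N$, we have
$$\|P_j\|_A\le\sum_{k<k_j}\frac{(sN)^k}{k!}\le j^{2(k_j-1)}e^{sN/j^2}\le\exp\Big(\delta R\,\frac{20\log j+N}{j^2}\Big).$$
So $\prod_j\|P_j\|_A\le e^{O(\delta R)}$. By Lemma \ref{Norm} and the inequalities $\Lambda\ge0$ and $\log(1+t)\le\sqrt t$,
$$\log\|e^{sY_*}\|_A\le\mathcal L+C_4\sum_{|h|\le H_{j_0}}\sqrt{s|\tilde c_h|}\le\mathcal L+O(\sqrt\delta R).$$
Also $\log\ex e^{2s(Y-Y_*)}\ll s^2/R\le\delta^2R$. These implied constants do not depend on $\delta$. We may therefore fix $\delta$ so that
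$$\|e^{sY_*}\|_A\le e^{\mathcal L+R/8},\qquad\|Q\|_A\le e^{\mathcal L+R/4},\qquad\ex e^{2s(Y-Y_*)}\le e^{R/4}.$$
Lemma \ref{Algebraic} and the bound $\|Q\|_\infty\le\|Q\|_A$ now give
$$\ex_I(\one_{\E^c}Q)=\ex(\one_{\E^c}Q)+O(e^{\mathcal L-3R/4}).$$
Moreover, by Cauchy--Schwarz,
$$\ex(\one_\E e^{sY})\le\|e^{sY_*}\|_\infty\,\pr(\E)^{1/2}\big(\ex e^{2s(Y-Y_*)}\big)^{1/2}\ll e^{\mathcal L-R/4}.$$
These two estimates and \eqref{QApprox} prove \eqref{Claim}.

It remains to take the supremum over $\mathcal P$. Divide the space of parameters $(l/p,\ n_1/p\bmod1,\ \theta\bmod2\pi)$ into $O(H^3)$ boxes of side at most $1/H$, and each of these into $O(H^3)$ boxes of side at most $H^{-2}$. Let $\mathcal P'$ contain one triple of $\mathcal P$ from each small box that meets $\mathcal P$. Within a small box each $e^{i\theta}\tilde c_h$ varies by $O(H^{-2})$, so $Y$ varies by $O(1/H)$ and $\mathcal L$ by $O(1)$. Outside $\E$, the terms $|h|>H$ of \eqref{Planch} contribute $O(1/J)$. Hence $Z_{\mathcal P}=\max_{\mathcal P'}Y+O(1/J)$ on $I'$.

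The exponential of this maximum is at least each single exponential, and at most their sum. By \eqref{Claim} we obtain
$$\log\Big(\frac1{|I|}\sum_{a\in I'}e^{sZ_{\mathcal P}(a)}\Big)=\sup_{\mathcal P}\mathcal L+O(s/J+\log H).$$
The error is $O(R^{2/3})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Extreme}]
Take $I=[1,p]$. The first assertion is Theorem \ref{Main} with $V=\kappa\log\log p-C$ and $C$ large. For the second, apply Lemma \ref{Maximal} with $R=\lfloor\log p\rfloor$, and put $s=H_{j_0}\asymp\log p$. For all but $O(p^{1/2+\eps})$ values of $a$, the terms $|h|>s$ of \eqref{Planch} contribute $O(1)$, uniformly in $l$. For these $a$, by \eqref{Shift}, \eqref{LambdaSigma} and Theorem \ref{Model}(a),
\begin{align*}
\M_f(a)&\le\max_{\alpha,\theta}\sum_{|h|\le s}\sigma\big(e^{i\theta}c_h(\alpha,b/m)\big)+O(1)\\
&\le\frac1s\max_{\alpha,\theta}L(s;\alpha,b/m,\theta)+O(1)=\kappa\log\log p+O(1).\qedhere
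\end{align*}
\end{proof}

\end{document}
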